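# Twisted monogenicity and class number one: a short proof by taking roots of ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arpin, Bozlee, Herr and Smith proved that a number ring has class number one if and only if all its twisted monogenic extensions are monogenic. Their proof combines a theorem of Mann on quadratic extensions with a cohomological comparison of torsors. We give a self-contained one-page proof that needs neither. The idea is to use radical extensions of degree $n\equiv-1\pmod{2h}$, where $h$ is the class number. In these degrees the required extensions can be written down directly.

## 1. The theorem

Let $K$ be a number field with ring of integers $A$ and class number $h$. A *prime* is a nonzero prime ideal of $A$. An *extension* of $A$ is the ring of integers $B=\mathcal O_L$ of a finite extension $L/K$. It is *monogenic* if $B=A[\theta]$ for some $\theta$.

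Following [1, Definition 4.1], a *twisted monogenerator* of $B$ consists of

- nonzero elements $f_j\in A$ that generate the unit ideal,
- elements $\theta_j$ with $B[1/f_j]=A[1/f_j][\theta_j]$, and
- units $a_{jk}\in A[1/(f_jf_k)]^\times$ with $\theta_j=a_{jk}\theta_k$ and $a_{jk}a_{kl}=a_{jl}$.

If one exists, $B$ is *twisted monogenic*. We call a twisted monogenerator *global* if there is a $\theta$ with $B=A[\theta]$ and $\theta_j\in A[1/f_j]^\times\,\theta$ for all $j$.

**Theorem** (Arpin–Bozlee–Herr–Smith). *The following are equivalent.*

(a) *$h=1$.*

(b) *Every twisted monogenerator of every extension of $A$ is global.*

(c) *Every twisted monogenic extension of $A$ is monogenic.*

This is the theorem announced in the abstract of [1], where it is worded as (a)⇔(b). The form (a)⇔(c) is [1, Theorem 4.19].

### Previous work

The substantial implication is (c)⇒(a). The proof in [1], the only one I know in the literature, has three steps.

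1. If $h>1$, some quadratic extension of $A$ is not a free $A$-module. This is quoted from Mann [4]. As described in [1], one adjoins $\sqrt\alpha$ for a suitable $\alpha$ with $\alpha A=\mathfrak b^2\mathfrak c$, where $\mathfrak b$ is nonprincipal and $\mathfrak c$ is squarefree.
2. Every quadratic extension has local generators related by affine transformations [1, Lemma 4.18].
3. These affine transformations can be replaced by scalings. This is proved with nonabelian cohomology and Serre's vanishing theorem [1, Proposition 4.14].

Stronger forms of step 1 are known, with harder proofs. Kable and Wright [3] show that the Steinitz classes of quadratic and cubic extensions are equidistributed. Vemulapalli [6] realizes every ideal class as a Steinitz class in every degree $n\ge2$, using Chebotarev's theorem and a squarefree sieve.

### What is new

The contribution is a proof of (c)⇒(a) that avoids all three steps.

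In degree 2 one has to find a suitable principal ideal $\mathfrak b^2\mathfrak c$ and control the primes above 2. In degree $n\equiv-1\pmod{2h}$ there is nothing to find: for **every** $\mathfrak c$, the ideal $\mathfrak b^n\mathfrak c$ is principal when $\mathfrak b=\mathfrak c$. Since $\mathfrak c$ is unconstrained, we can put the primes dividing $n$ into it, and they need no separate treatment. The local generators are scalar multiples of a single radical, so affine transformations never appear.

The proof uses only the basic properties of Dedekind domains and the finiteness of the class group. It needs no result on primes or squarefree ideals in a given class, and no congruence condition on the radicand.

The other ingredients are classical. The lemma below is the usual Eisenstein and trace computation, and the algebra in (1) is the standard cyclic cover construction [2, §3]. Kummer extensions were used to study Steinitz classes by McCulloh [5]. As far as I know, the choice of degree and the resulting proof are new.

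Section 2 is the complete proof. Section 3 contains complements that the proof does not use.

## 2. The proof

We use twice the fact that two $A$-submodules of $L$ are equal if their localizations at every prime are equal.

**Lemma.** *Let $n\ge2$, and let $\mathfrak c$ be a squarefree ideal divisible by every prime that divides $n$. Suppose that $\mathfrak b^n\mathfrak c=aA$ for a nonzero ideal $\mathfrak b$. Let $\theta^n=a$ and $L=K(\theta)$. Then*

$$
\mathcal O_L=A\oplus\mathfrak b^{-1}\theta\oplus\mathfrak b^{-2}\theta^2\oplus\cdots\oplus\mathfrak b^{-(n-1)}\theta^{n-1}. \tag{1}
$$

*This extension is twisted monogenic. If it is monogenic, then $\mathfrak b^{n(n-1)/2}$ is principal.*

*Proof.* Fix a prime $\mathfrak q$ and put $R=A_{\mathfrak q}$. Let $t$ generate $\mathfrak b^{-1}R$ and put $\tau=t\theta$, so that $\tau^n$ generates $\mathfrak cR$. The right side of (1) localizes to $R[\tau]$, which is integral over $R$. We must show that if

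$$x=\sum_{i=0}^{n-1}x_i\tau^i\qquad(x_i\in K)$$

is integral over $R$, then every $x_i$ lies in $R$.

*Case $\mathfrak q\mid\mathfrak c$.* Extend the valuation $v_{\mathfrak q}$ to a valuation $v:L^\times\to\mathbb Q$. Since $\mathfrak c$ is squarefree, $v(\tau)=1/n$. The nonzero terms $x_i\tau^i$ therefore have distinct valuations, so

$$v(x)=\min_i\bigl(v(x_i)+i/n\bigr).$$

Thus $v(x)\ge0$ forces $v(x_i)>-1$, that is, $x_i\in R$. The formula also shows that $1,\tau,\dots,\tau^{n-1}$ are linearly independent over $K$. This case occurs because $n\geq 2$, so $[L:K]=n$.

*Case $\mathfrak q\nmid\mathfrak c$.* Now $n$ and $\tau^n$ are units of $R$, so $\tau^{-1}$ is integral over $R$. The conjugates of $\tau$ are the $\zeta\tau$ with $\zeta^n=1$, so $\operatorname{Tr}_{L/K}(\tau^m)=0$ for $0<|m|<n$. Hence

$$x_i=n^{-1}\operatorname{Tr}_{L/K}(x\tau^{-i})\in R.$$

This proves (1).

As $\mathfrak b^{-1}$ is locally principal, there are nonzero $f_j$ generating the unit ideal, and $t_j\in K^\times$, with $\mathfrak b^{-1}A[1/f_j]=t_jA[1/f_j]$. By (1), the elements $\theta_j=t_j\theta$ and the units $a_{jk}=t_j/t_k$ form a twisted monogenerator.

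Finally, (1) gives $\bigwedge^n_A\mathcal O_L\cong\mathfrak b^{-n(n-1)/2}$. If $\mathcal O_L=A[\eta]$, then $1,\eta,\dots,\eta^{n-1}$ is an $A$-basis, so this ideal is principal. ∎

**Proof of the Theorem.**

**(c)⇒(a).** Let $\mathfrak p$ be a prime, lying over the rational prime $p$. Put $n=2hp-1$. Then

$$
\mathfrak p\nmid n,\qquad h\mid n+1,\qquad \frac{n(n-1)}2=(2hp-1)(hp-1)\equiv1\pmod h .
$$

Let $\mathfrak r$ be the product of the distinct primes dividing $nA$, and let $\mathfrak c$ be either of the squarefree ideals $\mathfrak r$ and $\mathfrak p\mathfrak r$.

Since $\mathfrak c^{n+1}$ is principal, the Lemma applies with $\mathfrak b=\mathfrak c$ and gives a twisted monogenic extension. By (c) it is monogenic, so $\mathfrak c^{n(n-1)/2}$ is principal. The exponent is $1$ modulo $h$, so $\mathfrak c$ is principal.

Thus both $\mathfrak r$ and $\mathfrak p\mathfrak r$ are principal, and so is $\mathfrak p$. As $\mathfrak p$ was arbitrary, $h=1$.

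**(a)⇒(b).** Take a twisted monogenerator of $B$ and fix one of its indices, called $0$. For each prime $\mathfrak q$, choose $j$ with $f_j\notin\mathfrak q$ and put $m_{\mathfrak q}=v_{\mathfrak q}(a_{j0})$. This does not depend on $j$, because $a_{j0}=a_{jk}a_{k0}$. It is zero when $f_0\notin\mathfrak q$, hence for almost all $\mathfrak q$.

By (a), $\prod_{\mathfrak q}\mathfrak q^{m_{\mathfrak q}}=tA$ for some $t\in K^\times$. Then $u_j=a_{j0}/t$ is a unit of $A[1/f_j]$, and $\theta=t\theta_0$ satisfies $\theta_j=u_j\theta$. So $B$ and $A[\theta]$ agree after inverting each $f_j$, and $B=A[\theta]$.

**(b)⇒(c)** is immediate. ∎

The proof of (a)⇒(b) applies unchanged to any finite locally free $A$-algebra $B$, with $B\otimes_AK$ in place of $L$. The Theorem therefore also holds if "extension" is read in that wider sense.

## 3. Complements

### A cubic example

In [1, Example 4.21] the authors seek an extension of degree greater than 2 that is twisted monogenic but not monogenic. They are unable to prove that their candidate is not monogenic. The proof above gives such an extension over every $K$ with $h>1$, since $n\ge3$.

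For a small instance, take $K=\mathbb Q(\sqrt{-5})$ and the nonprincipal prime $\mathfrak p=(2,1+\sqrt{-5})$, which satisfies $\mathfrak p^2=2A$. Then $12A=\mathfrak p^3\cdot3\mathfrak p$, and $3\mathfrak p$ is squarefree because $3$ is unramified in $K$. By the Lemma, the ring of integers of $K(\sqrt[3]{12})$ is

$$A\oplus\mathfrak p^{-1}\sqrt[3]{12}\oplus A\sqrt[3]{18}.$$

It is twisted monogenic. It is not monogenic, since $\mathfrak p^3=2\mathfrak p$ is not principal.

### Prescribing the degree

The Theorem says nothing about degrees, but the proof in [1] produces quadratic examples. A short additional argument recovers these too.

**Proposition.** *For every $n\ge2$ and every nonzero ideal $\mathfrak b$, there is an extension of degree $n$ of the form (1).*

*Proof.* Let $\mathfrak r$ be the product of the distinct primes dividing $nA$. Let $S$ be the set of primes whose ideal class contains only finitely many primes. Since there are finitely many classes, $S$ is finite. (It is in fact empty, but we do not need this.)

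By the Chinese remainder theorem, the class of $\mathfrak r^{-1}\mathfrak b^{-n}$ contains an integral ideal $\mathfrak q_1\cdots\mathfrak q_s$ with no prime factor in $S$. The class of each $\mathfrak q_i$ contains infinitely many primes. So we may replace the $\mathfrak q_i$, within their classes, by distinct primes not dividing $n$. Now apply the Lemma with $\mathfrak c=\mathfrak r\mathfrak q_1\cdots\mathfrak q_s$. ∎

For $n=2$ and $\mathfrak b$ nonprincipal, the extension $A\oplus\mathfrak b^{-1}\theta$ is not a free $A$-module. This reproves the result of Mann used in [1].

### Affine twists

The paper [1] also considers $\mathrm{Aff}^1$-twisted monogenerators. For these, the relation $\theta_j=a_{jk}\theta_k$ is weakened to $\theta_j-a_{jk}\theta_k\in A[1/(f_jf_k)]$. The equivalence (a)⇔(c) holds for this notion as well. Every twisted monogenerator is an $\mathrm{Aff}^1$-twisted one, so only (a)⇒(c) needs proof.

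Suppose $h=1$. The units $u_j$ constructed in Section 2 satisfy $a_{jk}=u_j/u_k$. After replacing $\theta_j$ by $\theta_j/u_j$, we have $\theta_j-\theta_k\in A[1/(f_jf_k)]$.

Keep finitely many $f_j$ that generate the unit ideal, and choose $N$ with $f_k^N(\theta_j-\theta_k)\in A[1/f_j]$ for all $j,k$. Write $1=\sum_ke_k$ with $e_k\in f_k^NA$, and put $\theta=\sum_ke_k\theta_k$. Then

$$\theta_j-\theta=\sum_ke_k(\theta_j-\theta_k)\in A[1/f_j]$$

for every $j$. Hence $B=A[\theta]$, as before.

## References

[1] S. Arpin, S. Bozlee, L. Herr and H. Smith, *The scheme of monogenic generators II: local monogenicity and twists*, arXiv:2205.04620. Numbering follows the arXiv version.

[2] H. Esnault and E. Viehweg, *Lectures on Vanishing Theorems*, DMV Seminar 20, Birkhäuser, 1992.

[3] A. C. Kable and D. J. Wright, *Uniform distribution of the Steinitz invariants of quadratic and cubic extensions*, Compositio Math. 142 (2006), 84–100.

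[4] H. B. Mann, *On integral bases*, Proc. Amer. Math. Soc. 9 (1958), 167–172. Cited here as it is described in [1].

[5] L. R. McCulloh, *Cyclic extensions without relative integral bases*, Proc. Amer. Math. Soc. 17 (1966), 1191–1194.

[6] S. Vemulapalli, *The Steinitz realization problem*, arXiv:2406.08643.
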